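# Optimal sample complexity of the block-sparse Fourier transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose the spectrum of a length-$n$ signal is close to $k$ blocks of width $w$. We give a $(1+\epsilon)$-approximate recovery algorithm that uses $O((kw+k\log n)/\epsilon)$ adaptive samples and $kw\,\mathrm{polylog}(n)/\epsilon$ time. This removes the factors $\log(1+k)$, $\log\mathrm{SNR}$ and $\mathrm{poly}\log\log n$ from the bound of Cevher, Kapralov, Scarlett and Zandieh, and improves $\epsilon^{-4}$ to $\epsilon^{-1}$. No estimate of the noise is needed. We also prove a matching lower bound for adaptive algorithms.

## 1. Introduction

Let $n$ and $w$ be powers of two, $N=n/w$, and $e(\theta)=e^{2\pi i\theta}$. We have query access to $X(t)=\sum_f\hat X_fe(ft/n)$ for $t\in\mathbb Z_n$. Write its spectrum as $x=(x_j)_{j\in\mathbb Z_N}$, with blocks $x_j=(\hat X_{jw+\beta})_{0\le\beta<w}\in\mathbb C^w$.

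The Euclidean norm of a block is $|x_j|$. Put $\|x\|^2=\sum_j|x_j|^2$ and $\|x\|_1=\sum_j|x_j|$, and let $x_H$ be the restriction of $x$ to a set $H$ of blocks. Define
$$\mathrm{Err}_k(x)=\min_{|H|\le k}\|x-x_H\|,\qquad \mathrm{SNR}=\|x\|^2/\mathrm{Err}_k(x)^2,\qquad Q=w+\log n .$$
Logarithms are binary. Up to a fixed modulation, this is the model of [CKSZ] with $k=k_0$ and $w=k_1$.

### Previous results

Cevher, Kapralov, Scarlett and Zandieh [CKSZ] achieve squared error $(1+O(\epsilon))\mathrm{Err}_k(x)^2$ in sublinear time with
$$O^*\!\Big((kw+k\log(1+k)\log n)\log\mathrm{SNR}+\epsilon^{-2}k\log(1+k)\log n+\epsilon^{-4}kw\Big)$$
samples. Here $O^*$ hides $\log\log$ and $\log(1/\epsilon)$ factors. They need $\mathrm{SNR}\le n^{O(1)}$ and a constant-factor estimate of $\mathrm{Err}_k(x)$. They show that non-adaptive algorithms need $\Omega(kw\log(N/k))$ samples, and argue that the factor $\log(1+k)$ is inherent in their method. I know of no later improvement for general $w$. With Gaussian measurements, $O(kQ)$ measurements suffice for a constant approximation factor [BCDH].

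For $w=1$, Kapralov [K] uses $O(k\log n/\epsilon)$ samples, given a tail estimate and polynomial SNR. Applied to blocks, this gives $O(kw\log n/\epsilon)$. He asked whether sample reuse could improve the bounds for structured sparsity. Cheraghchi and Lyu [CL] need no tail estimate or range assumption, and obtain a constant factor from $O(k\log k\log n)$ samples.

Also for $w=1$, the best adaptive lower bound I know is $\Omega(k\log(n/k)/\log\log n)$ [HIKP]. The bound $\Omega(k\log(n/k)/\epsilon)$ was known for non-adaptive algorithms [PW].

### New results

**Theorem 1.** Fix $c\ge1$. There is an adaptive algorithm that, given $n,k,w$, $\epsilon\in(0,1)$ and $2\le R\le2^{\log^cn}$, reads
$$O_c\big((kw+k\log n)/\epsilon\big)$$
samples and outputs $\chi$ with $O_c(k)$ nonzero blocks. For every $X$, with probability at least $0.9$,
$$\|x-\chi\|^2\le(1+\epsilon)\,\mathrm{Err}_k(x)^2+\epsilon\|x\|^2/R^2 .$$
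Its running time is $O_c\big(kw\log^3n\,(\epsilon^{-1}+\log n\log(nR))\big)$.

In particular, the squared error is at most $(1+2\epsilon)\mathrm{Err}_k(x)^2$ whenever $\mathrm{SNR}\le R^2$. The sample bound does not depend on $R$.

**Theorem 2.** Let $\epsilon$ be below a small absolute constant, and let $D=kw+k\log(N/k)$. Suppose an adaptive algorithm achieves $\|x-\chi\|^2\le\mathrm{Err}_k(x)^2+\epsilon\|x\|^2$ with probability $2/3$ for every $X$, with $\chi$ of any sparsity. Then it reads $\Omega(\min\{D/\epsilon,\epsilon n\})$ samples.

So Theorem 1 is optimal up to a constant factor when $k\le n^{1-\Omega(1)}$, $kQ\le\epsilon^2n$ and $\epsilon$ is small. For $w=1$, Theorem 2 removes the $\log\log n$ from the bound of [HIKP].

The improvement is in samples, not time. At polynomial SNR and constant $\epsilon$, our time bound has one more factor $\log n$ than that of [CKSZ]. Time is counted in exact arithmetic operations, and the constants are far from practical.

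### Method and credits

Section 3 learns an approximate direction in $\mathbb C^w$ for each heavy block once. It then measures the phases of all blocks by importance sampling, at a cost per bit that does not depend on $w$. Energy-based sampling comes from [CKSZ], digit-by-digit location from [HIKP], and keeping twice as many candidates from [PW].

Section 4 builds a pool of $O(kw)$ samples that is reused at all scales. It is a variant of Kapralov's isolation on average [K]. The new point is that it tolerates false candidates that depend on the pool itself.

Section 5 lowers a threshold geometrically and charges the location cost to the blocks not yet found. A charging argument of this kind appears in [CL].

**Conventions.** $C$ denotes a constant depending at most on $c$, which may change from line to line. We assume that $n$ is large and $kQ/\epsilon\le n/2$; otherwise we read $X$ and run the FFT. Capital letters $Y,Z$ denote the signals with spectra $y,z$. The symbol $\mathrm{avg}$ denotes a uniform average, so $\mathrm{avg}_t|Y(t)|^2=\|y\|^2$.

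## 2. Hashing

For $v\in\mathbb C^w$ put $v(t)=\sum_\beta v_\beta e(\beta t/n)$. The *coset* of $a\in\mathbb Z_N$ consists of the $w$ points $t\equiv a\pmod N$. Let $\mathbf y(a)=\sum_je(ja/N)y_j$. On this coset $Y(t)=\mathbf y(a)(t)$, and the functions $e(\beta t/n)$ are orthonormal. Hence
$$\langle\mathbf y(a),v\rangle=\mathrm{avg}_{t\equiv a}Y(t)\overline{v(t)},\qquad \mathrm{avg}_{t\equiv a}|v(t)|^2=|v|^2. \tag{1}$$
So $w$ samples determine $\mathbf y(a)$.

A *hash* $(B,\sigma,a)$ has $B$ buckets, a uniform odd $\sigma\in\mathbb Z_N$, and an independent uniform $a\in\mathbb Z_N$. Let $G_u=(B-|u|)/B^2$ for $|u|<B$, and let $K(\theta)=\sum_uG_ue(u\theta)$ be the Fejér kernel. For $h\in\mathbb Z_B$ put
$$U_h(y)=\sum_{|u|<B}G_ue(-hu/B)\,\mathbf y(a+\sigma u)=\sum_fK\Big(\frac{\sigma f}N-\frac hB\Big)e(fa/N)\,y_f .$$
Write $\|\theta\|_{\mathbb T}$ for the distance from $\theta$ to $\mathbb Z$. We have $0\le K(\theta)\le\min\{1,(2B\|\theta\|_{\mathbb T})^{-2}\}$ and $\sum_hK(\theta-h/B)=1$. Also $K(\theta)\ge0.4$ when $\|\theta\|_{\mathbb T}\le1/(2B)$. The triangle inequality, and Parseval in $a$ with Cauchy–Schwarz, give
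$$\sum_h|U_h(y)|\le\|y\|_1,\qquad \mathbb E\sum_h|U_h(y)|\le\sqrt B\,\|y\|. \tag{2}$$

For $f\ne j$, the number $\sigma(f-j)/N$ is uniform modulo $1$ on the odd multiples of some $2^{-r}$ with $r\ge1$. Thus
$$\Pr\big[\|\sigma(f-j)/N\|_{\mathbb T}\le\theta\big]\le4\theta. \tag{3}$$
Let $h(j)$ be the integer nearest to $B\sigma j/N$, modulo $B$. Define
$$\kappa_{jf}=K(\sigma f/N-h(j)/B),\qquad \mathrm{Est}_j(y)=e(-ja/N)\,U_{h(j)}(y)/\kappa_{jj}.$$
We have $\kappa_{jf}\le\min\{1,(B\|\sigma(f-j)/N\|_{\mathbb T})^{-2}\}$, so (3) gives $\mathbb E\kappa_{jf}\le8/B$ for $f\neq j$. Therefore
$$\mathbb E|\mathrm{Est}_j(y)-y_j|^2\le50\|y\|^2/B,\qquad \mathbb E|\mathrm{Est}_j(y)-y_j|\le20\|y\|_1/B. \tag{4}$$

**Thinned hashes.** Let $p:\mathbb Z_n\to[0,\infty)$ have average $1$ on every coset. From each coset $a+\sigma u$, independently draw one point $t$ with probability $p(t)/w$. Replace $\mathbf y(a+\sigma u)$ by the vector $(Y(t)e(-\beta t/n)/p(t))_\beta$.

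This defines $\tilde U_h$ and $\widetilde{\mathrm{Est}}_j$ from only $2B-1$ samples. Suppose $p>0$ wherever $v(t)\ne0$. By (1) and $\sum_uG_u^2\le1/B$, for every fixed $\sigma$ and $h$,
$$\mathbb E|\langle\tilde U_h-U_h,v\rangle|^2\le\frac1B\,\mathrm{avg}_t\frac{|Y(t)|^2|v(t)|^2}{p(t)}. \tag{5}$$

**Time.** Suppose $y=x-\chi$, where $\chi$ is explicit and has $k'$ blocks. Evaluating one coordinate of $\boldsymbol\chi(a+\sigma u)$ for all $u$ is a transposed Vandermonde product. It takes $O((B+k')\log^2n)$ operations: add the corresponding simple fractions in a binary tree and expand the sum as a power series. The remaining work consists of FFTs. So any hash, thinned or not, takes time $O((B+k')w\log^2n)$.

## 3. One pass

**Proposition 3.** Given $b\ge1$, $\epsilon\in(0,1)$ and access to $Y$, one can compute $\xi$ with at most $2b$ blocks from $O(bQ/\epsilon)$ samples, such that:

1. $\|y-\xi\|^2\le\mathrm{Err}_b(y)^2+\epsilon\|y\|^2$ with probability $0.99$;
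2. $\mathbb E\|y-\xi\|^2\le\mathrm{Err}_b(y)^2+(\epsilon+0.01)\|y\|^2$.

For $y=x-\chi$ as above, the time is $O((b/\epsilon+k')w\log^3n)$.

**Proof.** Let $B=\lceil C_1b/\epsilon\rceil$, $B'=C_2B$ and $\eta^2=\|y\|^2/B$. No other constant in this proof depends on $C_1$. Let $H$ index the $b$ largest blocks of $y$.

*Step 1: a sampling density.* Split time into the windows $W_r=[rN,(r+1)N)$, $0\le r<w$. Each coset meets each window once. Read the cosets of three independent hashes with $B'$ buckets. For the $i$-th hash let
$$\lambda_r^{(i)}=\sum_uG_u|Y(t_{u,r})|^2,$$
where $t_{u,r}$ is the point of its $u$-th coset in $W_r$. Put $\lambda_r=\sum_i\lambda_r^{(i)}$ and $\bar\lambda=\mathrm{avg}_r\lambda_r$. On $W_r$ set $p=\frac12+\lambda_r/(2\bar\lambda)$, or $p=1$ if $\bar\lambda=0$. All thinned hashes in this proof use $p$ and have $B$ buckets.

For the analysis, delete (set to zero) the largest values of $Y$ in $W_r$ until the average of $|Y|^2$ over $W_r$ is at most $2\lambda$. Let $q_r(\lambda)$ be the fraction deleted; it is nonincreasing in $\lambda$. Let $Y'$ be the result of doing this with $\lambda=\lambda_r$ in every window, and put $q_r=q_r(\lambda_r)$.

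Fix $q=l/N$ with $1\le l\le N$. Let $\psi$ be $|Y|^2$ on $W_r$, capped at its $l$-th largest value, and let $\bar\psi$ be its average. The cap is at most $\bar\psi/q$, so $\mathrm{avg}\,\psi^2\le\bar\psi^2/q$. If $q_r(\lambda_r^{(i)})\ge q$, then
$$\sum_uG_u\psi(t_{u,r})\le\lambda_r^{(i)}<\bar\psi/2 .$$
Apply (4) to the scalar function $\psi$ on $\mathbb Z_N$, with $j=0$. By Chebyshev's inequality this event has probability at most $C/(B'q)$. For two independent hashes the bound is squared, and integrating over $q$ gives
$$\mathbb E\,q_r(\lambda_r-\lambda_r^{(i)})\le C/B'\qquad(i=1,2,3). \tag{6}$$

With the convention $0/0=0$, monotonicity gives
$$\frac{\sum_r\lambda_rq_r}{\sum_r\lambda_r}\le\sum_{i=1}^3\frac{\sum_r\lambda_r^{(i)}q_r(\lambda_r-\lambda_r^{(i)})}{\sum_r\lambda_r^{(i)}}.$$
By independence and (6), the right side has expectation at most $C/B'$. So the expected $p$-measure of the deleted points is at most $C/B'$.

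For a unit vector $v$ let $v_r^*=\max_{t\in W_r}|v(t)|$. Gallagher's large sieve argument gives $\mathrm{avg}_r(v_r^*)^2\le1+4\pi$. Indeed, regard $f=|v|^2$ as a function of $t/n$, sum the inequality $\max_If\le w\int_If+\int_I|f'|$ over the windows, and use $\int_0^1|f'|\le4\pi w$.

Let $E_r=\mathrm{avg}_{W_r}|Y|^2$. For every $j$, Cauchy–Schwarz yields
$$|\langle y_j-y_j',v\rangle|=\big|\mathrm{avg}_t(Y-Y')(t)\overline{v(t)}e(-jt/N)\big|\le\mathrm{avg}_r\,v_r^*\sqrt{q_rE_r}\le C\sqrt{\mathrm{avg}_r\,q_rE_r}.$$
The same sieve bound gives $\mathrm{avg}_t|Y'|^2|v|^2/p\le C\bar\lambda$, and $\mathbb E\bar\lambda=3\|y\|^2$. Take $C_2$ large. By Markov's inequality and (5), with probability $0.999$ all of the following hold.

* (a) $|y_j-y'_j|\le C\eta$ for all $j$.
* (b) For the signal $Y'$ and every unit $v$, the left side of (5) is at most $C\eta^2$.
* (c) For every $\sigma$, a thinned hash reads a deleted point with probability at most $2^{-100}$.

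Condition on such an outcome.

*Step 2: directions.* Compute a fresh full hash $(B,\sigma,a_0)$ of $y$. Let $v_h=U_h/|U_h|$, or any unit vector if $U_h=0$. In Steps 2–4, $h(j)$ refers to this hash. Put
$$\Delta_j^2=\eta^2+|\mathrm{Est}_j(y)-y_j|^2+\sum_{f\ne j}\kappa_{jf}^2|y_f'|^2 .$$
Since $\|y'\|\le\|y\|$, we have $\mathbb E\Delta_j^2\le C\eta^2$. Also $|\langle y_j,v_{h(j)}\rangle|\ge|y_j|-2\Delta_j$.

*Step 3: location.* Let $d=\lceil\log\log n\rceil$. Fix a multiset $\mathcal C$ of $100d$ integers with
$$\mathrm{avg}_{\omega\in\mathcal C}\cos(2\pi\omega l/2^d)\le1/4\qquad(0<l<2^d).$$
By Hoeffding's inequality a random multiset works with probability $1-o(1)$. Choose powers of two $1=N_0<N_1<\dots<N_I=N$ with consecutive ratios at most $2^d$ and $I=\lceil(\log N)/d\rceil$.

For each $1\le i\le I$ and $\omega\in\mathcal C$, make one *measurement*. Draw a fresh $a$, and compute the thinned hashes $(B,\sigma,a)$ and $(B,\sigma,a+\omega N/N_i)$. For each bucket $h$, let $\zeta_{i,\omega}$ be the ratio of the second value of $\langle\tilde U_h,v_h\rangle$ to the first, scaled to modulus one (or $1$ if undefined). There are $O(\log n)$ measurements.

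Each bucket decodes an index digit by digit. Given its residue modulo $N_{i-1}$, choose the lift $j'$ modulo $N_i$ that maximizes $\mathrm{Re}\,\mathrm{avg}_\omega\,\zeta_{i,\omega}e(-\omega j'/N_i)$. Let $\mathcal L$ be the set of indices $j$ decoded by their own bucket $h(j)$.

Suppose that in bucket $h(j)$, for every $i$, all but $10d$ measurements satisfy $|\zeta_{i,\omega}-e(\omega j/N_i)|\le1/8$. Then the average error is below $3/8$. The correct lift scores above $5/8$ and the others score below $5/8$, so $j\in\mathcal L$.

There are two sources of bad measurements. First, a measurement may read a deleted point. By (c), the probability that $5d$ measurements do so for some $i$ is at most $2^{101d}2^{-99\cdot5d}=o(1)$.

Second, the measurement made on $Y'$ with the same randomness may be inaccurate. Put $\theta_j=C\Delta_j^2/|y_j|^2$. If $\theta_j<1$, then $|\langle y_j',v_{h(j)}\rangle|\ge|y_j|/2$ by (a). By (b), the value at base $a$ is $\kappa_{jj}e(ja/N)\langle y_j',v_{h(j)}\rangle$ plus noise of second moment at most $C\Delta_j^2$. So, given Step 2, the measurements on $Y'$ err by more than $1/8$ independently, each with probability at most $\theta_j$. The probability that $5d$ of them err for some $i$ is at most
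$$\min\{1,2^{101d}\theta_j^{5d}\}\le2^{21}\theta_j .$$
The blocks of $H$ for which this happens have expected total energy at most $Cb\eta^2$. Hence $\|y_{H\setminus\mathcal L}\|^2\le Cb\eta^2$ with probability $0.999$.

*Step 4: selection.* For $j\in\mathcal L$, let its score be the median of $|\langle\widetilde{\mathrm{Est}}_j,v_{h(j)}\rangle|$ over $C\log n$ fresh thinned hashes. By (4) and (a)–(c), each value is within $C\eta$ of $|\langle y_j,v_{h(j)}\rangle|$ with probability $0.9$. So all scores are this accurate with probability $1-1/n$. Let $\mathcal L'$ hold the $2b$ highest-scoring indices, or all of $\mathcal L$ if it is smaller.

Suppose $l\ge1$ elements of $H\cap\mathcal L$ are discarded. Then $|\mathcal L'\setminus H|\ge b+l\ge2l$. Each discarded $j$ satisfies $|y_j|\le\min_{f\in\mathcal L'}|y_f|+C\Delta_j$. Using $(s+t)^2\le2s^2+2t^2$, we get
$$\|y-y_{\mathcal L'}\|^2=\mathrm{Err}_b(y)^2+\|y_{H\setminus\mathcal L'}\|^2-\|y_{\mathcal L'\setminus H}\|^2\le\mathrm{Err}_b(y)^2+\|y_{H\setminus\mathcal L}\|^2+C\sum_{j\in H}\Delta_j^2 .$$
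This also holds if $l=0$. The right side is at most $\mathrm{Err}_b(y)^2+Cb\eta^2$ with overall probability $0.995$.

*Step 5: values.* Using a fresh full hash with $B$ buckets, output $\xi_j=\mathrm{Est}_j(y)$ for $j\in\mathcal L'$. By (4) this adds expected squared error at most $100b\eta^2$. Also $\|y-y_{\mathcal L'}\|\le\|y\|$ always. Both claims follow for large $C_1$.

We used five full hashes and $O(\log n)$ thinned ones, which gives the stated costs. ∎

We next convert a block-$\ell_1$ bound into an $\ell_2$ bound.

**Lemma 4.** For real $s>0$, a procedure $\mathrm{Greedy}(s)$ reads $O(sQ)$ samples of $Z$ and outputs $\xi$ with $O(s)$ blocks. For every decomposition $z=y+g$,
$$\mathbb E\|z-\xi\|^2\le48\|y\|_1^2/s+3\|g\|^2 .$$

**Proof.** Start with $\xi=0$. For $i=0,1,\dots$ while $4^i\le s$, apply Proposition 3 to $z-\xi$ with $b=4^i$ and $\epsilon=0.1$, and add the output to $\xi$.

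Before pass $i$, $\xi$ has at most $2(4^i-1)/3$ blocks. So $b$ blocks can cover these and also the $\lceil4^i/3\rceil$ largest blocks of $y$. The rest of $y$ has squared norm at most $3\|y\|_1^2/4^i$. The expected squared error $a_i$ before pass $i$ therefore satisfies
$$a_{i+1}\le6\|y\|_1^2/4^i+2\|g\|^2+a_i/8,\qquad a_0\le2\|y\|_1^2+2\|g\|^2 .$$
By induction $a_i\le48\|y\|_1^2/4^i+3\|g\|^2$. The loop ends with $4^i>s$. ∎

**Amplification.** We use the metric median of Nemirovski and Yudin. Suppose a procedure estimates a vector with mean squared error at most $\rho^2$. Run it $2p_0-1$ times. Return the output whose $p_0$-th nearest output, counting itself, is closest to it. If $p_0$ outputs are within distance $r$ of the target, the chosen one is within $3r$. So its squared error exceeds $t\rho^2$ with probability at most $(36/t)^{p_0}$. For $p_0\ge2$, its mean squared error is at most $72\rho^2$.

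From now on put
$$L=\lceil\log(n^2R)\rceil,\qquad\Lambda=(\log n)^{1/20},$$
and fix a constant $p_0=p_0(c)\ge2$ with $\Lambda^{-p_0/3}\le L^{-2}$. An amplified procedure has squared error above $\Lambda\rho^2$ with probability at most $L^{-2}$.

## 4. A reusable pool of samples

Let $P_0=200p_0$, $P_i=P_02^i$ and $\gamma_i=256^{1-2^i}\le256^{-i}$. A *pool* has a size $\bar k\ge2$ and a depth $m\ge1$ with $\gamma_{m-1}\ge1/\bar k$. For each level $0\le i<m$ it holds $P_i$ independent hashes with $B_i=\lceil D_0\bar k/4^i\rceil$ buckets. Since $2^m=O(\log\bar k)$, it reads $O(\bar kw)$ samples.

In a hash of level $i$, call $f$ *near* $j$ if $\|\sigma(f-j)/N\|_{\mathbb T}\le P_i/B_i$. By (3), distinct indices are near with probability at most $\alpha8^i/\bar k$, where $\alpha=4P_0/D_0$. Choose $D_0$ so that $\alpha\le10^{-6}/P_0$. Let $\mathcal N_i(z)$ be the average of $\sum_h|U_h(z)|$ over the hashes of level $i$.

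### 4.1 The estimator for a set $T$

Put $T_0=T$. At level $i$, start with $H=T_i$ and process the hashes in order. The *neighbours* of $j$ are the other elements of $T$ near $j$. Call $j\in T_i$ *good* in the current hash if it has at most $8^i$ neighbours and none of them is in $H$. Then add the neighbours of all good indices to $H$.

An index that is good in at least half of the hashes is *settled* at level $i$. The others form $T_{i+1}$. These sets are computed by sorting.

For settled $j$, let $\mathcal R_j(z)$ be the average of $\mathrm{Est}_j(z)$ over its good hashes at the level where it settled. Write
$$\mathcal R_j(z)=z_j+\sum_{f\ne j}E_{jf}z_f,\qquad E_{jj}=0 .$$
In any hash, good indices occupy distinct buckets. Hence
$$\sum_{j\text{ settled at level }i}|\mathcal R_j(z)|\le5\mathcal N_i(z). \tag{7}$$

Consider the contribution of one level-$i$ hash to the column sum $\sum_j|E_{jf}|$.

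* The indices $j$ near $f$ contribute at most $5/P_i$, because $\sum_hK(\theta-h/B_i)=1$.
* The other, *far*, indices contribute at most $\frac5{P_i}\sum_{l\ge0}\frac2{4(P_i-1/2+l)^2}\le3/P_i^2$. Over the whole pool these terms total at most $6/P_0$.

An element $f\in T$ is a neighbour of a good index in at most one hash per level, since afterwards it lies in $H$. Consequently
$$\sum_j|E_{jf}|\le16/P_0\le1/20\quad(f\in T),\qquad\sum_j|E_{jf}|\le6m\quad(\text{all }f). \tag{8}$$

An *update* adds $u_j=\mathcal R_j(x-\chi)$ to $\chi_j$ for all settled $j$ at once. It reads no new samples. The next update vector is $-Eu$, so after $l$ updates, by (7) and (8),
$$\sum_j|\mathcal R_j(x-\chi_{\rm new})|\le20^{-l}\cdot5\sum_i\mathcal N_i(x-\chi_{\rm old}). \tag{9}$$

### 4.2 Sets that depend on the pool

**Lemma 5.** Fix $S$ with $|S|\le\bar k$. There are sets $S=S_0\supseteq\dots\supseteq S_m$, determined by the pool, such that:

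1. With probability $0.996$, $|S_i|\le\gamma_i\bar k$ for all $i$.
2. For every $T$ and $i$, $|T_i\setminus S_i|\le2^{Cm^2}|T\setminus S|$.

**Proof.** At level $i$, let $\bar H$ consist of $S_i$ and all elements of $S$ that were near an element of $S_i$ in an earlier hash of this level. Call $j\in S_i$ *safe* in a hash if at most $8^i$ other elements of $S$ are near it and none of them is in $\bar H$. Let $S_{i+1}$ consist of the indices of $S_i$ that are safe in fewer than half of the hashes.

Condition on the earlier levels, with $|S_i|\le\gamma_i\bar k$. The final size of $\bar H$ has expectation at most $|S_i|(1+P_i\alpha8^i)\le2\cdot16^i\gamma_i\bar k$. So it is at most $2000\cdot32^i\gamma_i\bar k$, except with probability $2^{-i}/1000$.

While this size bound holds, a given $j$ is unsafe in the next hash with conditional probability at most $2000\alpha\,256^i\gamma_i+\alpha\le1/16$. Thus the probability that the bound holds and $j\in S_{i+1}$ is at most $2^{P_i}16^{-P_i/2}=2^{-P_i}$. Since $2^{-P_i}/\gamma_{i+1}\le2^{-i}/1000$, Markov's inequality and a sum over $i$ prove part 1.

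For part 2 let $F=T\setminus S$ and $a_i=|T_i\setminus S_i|$, so $a_0=|F|$. Let $\Xi$ consist of $F$, the set $T_i\setminus S_i$, and all neighbours added to $H$ at level $i$ on account of indices in $T_i\setminus S_i$. Then $|\Xi|\le|F|+a_i(1+P_i8^i)$, and $H\subseteq\bar H\cup\Xi$ throughout the level.

If $j\in T_i\cap S_i$ is safe in a hash and near no element of $\Xi$, then it is good in that hash. No two safe indices are near each other, so each element of $\Xi$ is near at most two of them. Hence $a_{i+1}\le a_i+2P_i|\Xi|$, which gives part 2. ∎

The next lemma is the core of the proof. It bounds the error after updating in terms of the blocks missing from $T$, and also in terms of a quantity $\mathcal N$ that the algorithm can observe.

**Lemma 6.** Fix $x$ and $S$ with $|S|\le\bar k=2k$, and let $g=x-x_S$. Let $m$ be least with $\gamma_m<\max\{1/\bar k,L^{-2}\}$. Put $\nu=\sum_i\mathcal N_i(g)$. With probability $0.99$, we have $\nu\le C\sqrt k\|g\|$, and there are weights $d_f\ge1$ for $f\in S$, with $\sum_fd_f^4\le Ck$, such that the following holds.

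Take any $T$ and any $\chi$ supported on $T$. Let $\chi^+$ be the result of $\log n$ updates, and put
$$y=x_S-\chi,\quad M=\|x_S-\chi^+\|_1,\quad\mathcal N=\max_i\mathcal N_i(x-\chi^+),\quad\Psi=\sum_{f\in S\setminus T}d_f^2|x_f| .$$
Then $\mathcal N\le M+\nu$. Moreover, there is a set $A$ with $|A|\le\Lambda(|T\setminus S|+k/L^2)$ such that
$$M\le C\Big(\min\{\Psi,\ m\mathcal N,\ \sqrt{\mathcal N\Psi}\}+\mathcal J+\nu\Big),\qquad\mathcal J=\Lambda\|y_A\|_1+\|y\|_1/n^3. \tag{10}$$

**Proof.** Since $2^m=O(\log L)=O(\log\log n)$, we have $2^{Cm^2}=\Lambda^{o(1)}$. The bound $\mathcal N\le M+\nu$ follows from (2).

*The good event.* Call $f\in S$ *$\Gamma$-crowded* in a level-$i$ hash if at least $\Gamma$ other elements $f'\in S$ satisfy $\|\sigma(f-f')/N\|_{\mathbb T}\le2P_i/B_i$. This has probability at most $8^i/\Gamma$. Any index is near at most $\Gamma+1$ elements of $S$ that are not $\Gamma$-crowded.

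For $i<m$, let $Z_i$ be the set of $f\in S$ that are near an element of $S_i$ in some hash of level at most $i$. Thus $S_i\subseteq Z_i$ and $Z_0=S$. Define $d_f=1+\max\{i:f\in Z_i\}$.

Let $\mathcal E$ be the event in Lemma 5(1). There are at most $2P_i$ hashes of level at most $i$. Counting $64^i$-crowded elements separately gives
$$\mathbb E\big[|Z_i|\,1_{\mathcal E}\big]\le2P_i\big(2\cdot64^i\gamma_i\bar k+8^{-i}\bar k\big)\le Ck2^{-i}.$$
Hence $\mathbb E[1_{\mathcal E}\sum_fd_f^4]\le Ck$.

For the rest of the proof, *crowded* means $\sqrt\Lambda$-crowded. Let $Z^*$ be the set of elements crowded in at least $p_0$ hashes. By independence,
$$\Pr[f\in Z^*]\le(2^{Cm}/\sqrt\Lambda)^{p_0}\le\Lambda^{-p_0/3}\le L^{-2}.$$
Also $\mathbb E\nu\le C\sqrt k\|g\|$ by (2). By Markov's inequality, with probability $0.99$ we have $\mathcal E$, $|Z^*|\le Ck/L^2$, and the stated bounds on $\nu$ and $\sum d_f^4$. On $\mathcal E$, the choice of $m$ gives $|S_m|\le2k/L^2$. Everything below is deterministic.

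*The exceptional set.* Let $V=S\cup T$, and let $V_i$ be the sets that §4.1 constructs from $V$. Put
$$A_0=S_m\cup\bigcup_{i\le m}\big((T_i\cup V_i)\setminus S_i\big).$$
Let $A$ consist of $A_0$, $Z^*$, and every $f\in S$ that, in some hash, is uncrowded and near an element of $A_0$. By Lemma 5(2),
$$|A|\le2^{Cm^2}\sqrt\Lambda\,(|T\setminus S|+k/L^2),$$
which is within the claimed bound.

*Mass outside $V_i$.* Fix $0\le i\le m$. Let $y^+=x_S-\chi^+$, which is supported on $V$. Apply the estimator for $V$ to $y^+=(x-\chi^+)-g$. By (7) and (8),
$$\|y^+_{V\setminus V_i}\|_1\le5i\mathcal N+5\nu+M/20. \tag{11}$$

*Mass inside $V_i$.* Now use the estimator for $T$. If $f\in V_i$ is not a settled element of $T$, then $y_f^+=y_f$. Either $f\in A_0$, or else $f\in S_i\setminus T$ with $i<m$, in which case $d_f>i$.

Let $W$ be the set of settled elements of $T$ that lie in $V_i$. For $j\in W$,
$$y_j^+=\mathcal R_j(x-\chi^+)-\mathcal R_j(g)-\sum_fE_{jf}y_f^+ .$$
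By (9), (7) and (2), the first two terms contribute at most $\|y\|_1/n^3+6\nu$ to $\|y_W^+\|_1$. For the third we bound $\sum_{j\in W}|E_{jf}|$. By (8), it is at most $1/20$ for $f\in T$, and at most $6m$ for $f\in A\setminus T$.

It remains to treat $f\in S\setminus(T\cup A)$. The far terms, together with the hashes in which $f$ is crowded, contribute at most $(6+5p_0)/P_0\le1/20$. Any other term comes from a hash of some level $i'$ and an index $j\in(V_i\cap T_{i'})\setminus A_0$ near $f$. Such a $j$ lies in $S_{\max(i,i')}\setminus S_m$, so $d_f>\max(i,i')$. These terms therefore occur only if $d_f>i$, and only at levels below $d_f$. They total at most $5d_f$.

Adding these bounds to (11) gives
$$M\le5i\mathcal N+11\nu+\frac M{10}+6\sum_{f\in S\setminus T,\ d_f>i}d_f|x_f|+7m\|y_A\|_1+\frac{\|y\|_1}{n^3}.$$
The sum is at most $\Psi/(i+1)$, and it is empty when $i=m$. The choices $i=0$, $i=m$ and $i=\min\{m,\lfloor\sqrt{\Psi/\mathcal N}\rfloor\}$ give (10). If $\mathcal N=0$, the choice $i=m$ suffices. ∎

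## 5. Finding the blocks

Put $\mu^2=\mathrm{Err}_k(x)^2+\|x\|^2/R^2$. Let $S$ index the $2k$ largest blocks of $x$, and let $g=x-x_S$. Then $\|g\|\le\mu$, and $|x_j|\le\mu/\sqrt k$ for $j\notin S$. The algorithm knows neither $S$ nor $\mu$.

**Proposition 7.** With $O(kQ)$ samples and $O(kwL\log^4n)$ time, one can find a set $\mathcal T$ of $O(k)$ blocks such that $\|x_{S\setminus\mathcal T}\|_1\le C\sqrt k\,\mu$ with probability $0.96$.

### The algorithm

Draw the pool of Lemma 6. From a separate hash with $Ck$ buckets compute $\tau_0=10\sqrt k\max_h|U_h(x)|$. If $\tau_0=0$, return the empty set.

Start with $\chi=0$, $T=\emptyset$ and $s_0=k/L$. In stage $\ell=1,\dots,L$, put $\tau=\tau_\ell=2^{-\ell}\tau_0$ and do the following.

1. **Refit.** Apply $\log n$ updates for $T$, obtaining $\chi^+$. Compute $\mathcal N$.
2. **Budget.** Set $s_\ell=C_*\mathcal N/\tau+s_{\ell-1}/2+k/L$, for a large constant $C_*$.
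3. **Search.** Run amplified $\mathrm{Greedy}(s_\ell)$ on $x-\chi^+$. Add its output to $\chi^+$ to get $\chi'$. Write $z=x-\chi'$.
4. **Verify.** Let $J=\{j:\tau\le|\chi_j'|\le\Lambda^5\tau\}$ and $v_j=\chi'_j/|\chi_j'|$. Estimate $\langle z_j,v_j\rangle$ for $j\in J$ as described below. Reject $j$ if its estimate has modulus above $|\chi'_j|/2$. Let the new $T$ consist of all unrejected $j$ with $|\chi'_j|\ge\tau$, and set $\chi=\chi'_T$.

Return the union $\mathcal T$ of all the sets $T$. Stop early, before the step in question, if $\sum_\ell s_\ell$ would exceed $C'k$ or the total size of the sets $J$ would exceed $C'k\log\Lambda$. The constant $C'$ is chosen last.

If $J\neq\emptyset$, Step 4 uses a thinned hash with $B=\lceil C\Lambda^{10}|J|\rceil$ buckets and density
$$p(t)=\mathrm{avg}_{j\in J}|v_j(t)|^2 .$$
This is a valid density by (1). It is a trigonometric polynomial of degree below $w$, so it can be computed and evaluated on cosets by FFTs. Since $\sum_{j\in J}|v_j(t)|^2=|J|p(t)$, summing (4) and (5) over $J$ gives
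$$\mathbb E\sum_{j\in J}\big|\langle\widetilde{\mathrm{Est}}_j(z)-z_j,v_j\rangle\big|^2\le\|z\|^2/\Lambda^{10}.$$
We amplify this vector estimate. Let $\delta$ be its error vector, extended by zero outside $J$.

The stopping rules give $|\mathcal T|=O(k)$ and $O(kQ+k\Lambda^{10}\log\Lambda)=O(kQ)$ samples. Steps 1 and 3 each evaluate $O(\log^2n)$ hashes with $O(k)$ buckets. Step 4 evaluates $O(1)$ hashes with $O(k\sqrt{\log n})$ buckets. So a stage takes $O(kw\log^4n)$ time.

### Proof of Proposition 7

If $\|x\|\le2\mu$, every $\mathcal T$ works. Otherwise $\|x_S\|^2\ge\frac34\|x\|^2$. By (4), with probability $0.99$ the initial hash has $\sum_{j\in S}|\mathrm{Est}_j(x)|^2\ge\|x\|^2/4$, which implies $\tau_0\ge\|x\|$. By (2) we always have $\tau_0\le10n\|x\|$, so $\tau_L<4\mu/\sqrt k$.

Fix such a $\tau_0$ and a pool satisfying Lemma 6. We first analyse the algorithm without early stopping. Constants $C$ do not depend on $C_*\ge1$ until it is fixed.

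Let $M_\ell,\mathcal N_\ell^*,\Psi_\ell,\mathcal J_\ell$ be the quantities $M,\mathcal N,\Psi,\mathcal J$ of Lemma 6 in Step 1 of stage $\ell$. Put $\Phi_\ell=\|z\|^2/\tau_\ell^2$ and $\Phi_0=0$. We use the following terms.

* A stage has an *accident* if $\|z\|^2>\Lambda(48M_\ell^2/s_\ell+3\mu^2)$ or $\|\delta\|^2>\|z\|^2/\Lambda^9$. The probability of any accident in the whole run is at most $2/L$.
* A stage is *terminal* if $\tau_\ell<4\mu/\sqrt k$ or $M_\ell\le C_3\sqrt k\mu$. Stage $L$ is terminal.
* A stage is *live* if no earlier stage was terminal or had an accident.
* A stage is *active* if it is live and not terminal. This is determined before its Step 3.

Choose $C_3\ge1$ large enough that the terms $\nu$ in Lemma 6 can be absorbed in nonterminal stages. In an active stage we then have
$$\mathcal N_\ell^*\le2M_\ell,\qquad M_\ell\le C\Big(\min\big\{\Psi_\ell,\ m\mathcal N_\ell^*,\ \sqrt{\mathcal N_\ell^*\Psi_\ell}\big\}+\mathcal J_\ell\Big). \tag{12}$$

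**The state after a stage.** Consider an active stage without accident. Let $T,\chi$ be its output, and put $y=x_S-\chi$ and $r_f=3|z_f|+2|\delta_f|$. We claim
$$|T\setminus S|\le18\Phi_\ell/\Lambda^9,\qquad|y_f|\le\max\{r_f,2\tau_\ell\}\ \text{ for all }f,\qquad\|r\|\le5\tau_\ell\sqrt{\Phi_\ell}. \tag{13}$$

If $j\in T\setminus S$, then $|x_j|\le\tau/4\le|\chi'_j|/4$, so $|z_j|\ge|\langle z_j,v_j\rangle|\ge\frac34|\chi_j'|$. Either $j\in J$, and surviving Step 4 forces $|\delta_j|\ge\tau/4$, or $|z_j|\ge\frac34\Lambda^5\tau$. This proves the first bound, and also $|y_j|\le r_j$ for these $j$.

For $f\in S$ there are three cases.

* If $f\in T$, then $y_f=z_f$.
* If $|\chi_f'|<\tau$, then $|y_f|=|x_f|\le|z_f|+\tau\le\max\{2|z_f|,2\tau\}$.
* If $f$ was rejected, then $|\chi'_f|\le2|z_f|+2|\delta_f|$, so $|y_f|=|x_f|\le r_f$.

The bound on $\|r\|$ is immediate, so (13) holds. It also holds for the initial state, with $\ell=0$ and $r=0$.

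**Exceptional blocks are negligible.** We show by induction that
$$\mathcal J_\ell\le Cs_{\ell-1}\tau_\ell/\Lambda\quad\text{in every live stage}, \tag{14}$$
and that $\Phi_\ell\le\Lambda^2s_\ell$ in every active stage without accident.

Let stage $\ell$ be live, and put $s=s_{\ell-1}\ge k/L$. By induction $\Phi_{\ell-1}\le\Lambda^2s$. By (13) and $L\ge\Lambda^{20}$, the set $A$ of Lemma 6 has $|A|\le19s/\Lambda^6$. Hence
$$\|y_A\|_1\le\sqrt{|A|}\,\|r\|+2\tau_{\ell-1}|A|\le Cs\tau_\ell/\Lambda^2 .$$
Likewise $\|y\|_1\le\sqrt n\|r\|+2n\tau_{\ell-1}$, so $\|y\|_1/n^3\le s\tau_\ell/\Lambda$. This gives (14).

If the stage is active, then (12), (14) and Step 2 give $M_\ell\le Cms_\ell\tau_\ell$. Since it is not terminal, $\mu^2/\tau_\ell^2\le M_\ell/\tau_\ell$. Without an accident, therefore, $\Phi_\ell\le C\Lambda m^2s_\ell\le\Lambda^2s_\ell$. This closes the induction.

**The total budget.** Define
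$$c_\ell=\sum_{f\in S:\ |x_f|\le4d_f^2\tau_\ell}d_f^2|x_f|/\tau_\ell .$$
Summing a geometric series for each $f$ gives $\sum_\ell c_\ell\le8\sum_fd_f^4\le Ck$.

In a live stage, take $f\in S\setminus T$ with $|x_f|>4d_f^2\tau_\ell$. Then $|x_f|>2\tau_{\ell-1}$, so (13) for the previous stage gives $|x_f|\le r_f$. Thus $d_f^2|x_f|/\tau_\ell\le r_f^2/\tau_{\ell-1}^2$, and
$$\Psi_\ell/\tau_\ell\le c_\ell+25\Phi_{\ell-1}. \tag{15}$$

In an active stage, (12) and (14) give $M_\ell^2\le C\mathcal N_\ell^*\Psi_\ell+Cs_\ell^2\tau_\ell^2/\Lambda^2$. By Lemma 4 and $s_\ell\ge C_*\mathcal N^*_\ell/\tau_\ell$,
$$\mathbb E[\Phi_\ell\mid\text{past}]\le C\Big(\frac{\Psi_\ell}{C_*\tau_\ell}+\frac{s_\ell}{\Lambda^2}+\frac{\mu^2}{\tau_\ell^2}\Big). \tag{16}$$
The last term sums to at most $k$ over the active stages. Also $\mathcal N^*_\ell\le C(\Psi_\ell+\mathcal J_\ell)$, so in an active stage
$$s_\ell\le CC_*\Psi_\ell/\tau_\ell+\big(\tfrac12+CC_*/\Lambda\big)s_{\ell-1}+k/L. \tag{17}$$

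Let
$$\Sigma_\Psi=\mathbb E\sum_{\rm live}\Psi_\ell/\tau_\ell,\qquad\Sigma_\Phi=\mathbb E\sum_{\rm active}\Phi_\ell,\qquad\Sigma_s=\mathbb E\sum_{\rm active}s_\ell .$$
The first is finite because $\Psi_\ell\le m^2\|x\|_1$. For large $n$, (15)–(17) give
$$\Sigma_\Psi\le Ck+25\Sigma_\Phi,\qquad\Sigma_\Phi\le C\big(\Sigma_\Psi/C_*+\Sigma_s/\Lambda^2+k\big),\qquad\Sigma_s\le C(C_*\Sigma_\Psi+k).$$
Fix $C_*$ large, and then take $n$ large. All three sums are then $O(k)$.

**Conclusion.** In an active stage, at most $4\Phi_\ell$ indices $j\in J$ have $|z_j|\ge\tau_\ell/2$. Every other $j\in J$ satisfies $\tau_\ell/2\le|x_j|\le2\Lambda^5\tau_\ell$. Such a $j$ lies in $S$, and satisfies this condition in only $O(\log\Lambda)$ stages. So $\mathbb E\sum_{\rm active}|J|=O(k\log\Lambda)$.

Take $C'$ large. By Markov's inequality, with probability $0.99$ no stopping rule fires in an active stage and $\sum_{\rm live}\Psi_\ell/\tau_\ell\le Ck$. If there is also no accident, the first terminal stage $\ell$ is live, and its input set $T$ is contained in $\mathcal T$. Then
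$$\|x_{S\setminus\mathcal T}\|_1\le\min\{M_\ell,\Psi_\ell\}\le\min\{M_\ell,Ck\tau_\ell\}\le C\sqrt k\mu .$$
The total failure probability is at most $0.03+2/L\le0.04$. ∎

## 6. Proof of Theorem 1

Compute $\mathcal T$ by Proposition 7, and condition on its success. Write $x=x_{\mathcal T}+x'+g'$ with $x'=x_{S\setminus\mathcal T}$. Then $\|x'\|_1\le C\sqrt k\mu$ and $\|g'\|\le\mu$.

Draw a fresh pool with $\bar k=\max\{2k,|\mathcal T|\}$ and with $m$ least such that $\gamma_m<1/\bar k$. Build the estimator for $T=\mathcal T$. By Lemma 5, applied with $\mathcal T$ as the fixed set, with probability $0.99$ we have $|T_i|\le\gamma_i\bar k$ for all $i$. In particular every index is settled.

Perform $L$ updates starting from $\chi=0$. By (8) and (9),
$$\tfrac{19}{20}\|x_{\mathcal T}-\chi\|_1\le5m\,20^{-L}\|x\|_1+\sum_j|\mathcal R_j(x')|+\sum_j|\mathcal R_j(g')| .$$
The first term is at most $\mu$. By (7) and (2), the third has expectation at most $C\sqrt k\mu$.

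For the second term, note that $T_i$ is independent of the level-$i$ hashes and that $x'$ vanishes on $\mathcal T$. By (4), its expectation on the event above is at most $C\sum_i\gamma_i\bar k\|x'\|_1/B_i\le C\|x'\|_1$.

So with probability $0.98$ we have $x-\chi=y+g'$ with $\|y\|_1\le C\sqrt k\mu$. Add to $\chi$ the output of $\mathrm{Greedy}(k)$ on $x-\chi$. With probability $0.99$, now $\|x-\chi\|^2\le C_4\mu^2$ for a constant $C_4\ge1$, and $\chi$ has $O(k)$ blocks.

Finally apply Proposition 3 to $x-\chi$, with $b=k+|\mathrm{supp}\,\chi|$ and accuracy $\epsilon/C_4$, and add the output to $\chi$. Since $\mathrm{Err}_b(x-\chi)\le\mathrm{Err}_k(x)$, with probability $0.99$ the final squared error is at most
$$\mathrm{Err}_k(x)^2+\epsilon\mu^2=(1+\epsilon)\mathrm{Err}_k(x)^2+\epsilon\|x\|^2/R^2 .$$
The failure probabilities total at most $0.08$. The last pass takes $O(kQ/\epsilon)$ samples and $O(kw\log^3n/\epsilon)$ time. Everything else takes $O(kQ)$ samples and $O(kwL\log^4n)$ time. ∎

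## 7. Proof of Theorem 2

We follow the Gaussian-channel method of [PW, HIKP], but clip the planted signal in the time domain. Clipping only adds a little noise, and it bounds the information in every sample, however the sample is chosen. In this section, norms and inner products of signals are averages over $\mathbb Z_n$, and we identify the output $\chi$ with its signal.

**The input.** Take $k$ disjoint groups of $\lfloor N/k\rfloor$ blocks, and choose one block uniformly from each group. Fill these blocks with independent uniform signs $\pm(kw)^{-1/2}$. Call the resulting spectrum $z$, so $\|z\|=1$.

Let $\Gamma$ be a large constant and $\tilde Z=Z\cdot1[|Z|\le\Gamma]$. Since $\mathbb E|Z(t)|^4\le3$, we have $\mathbb E\|Z-\tilde Z\|^2\le3/\Gamma^2$. Assume $\epsilon\le\Gamma^{-2}$, and put $\alpha=\Gamma\sqrt\epsilon\le1$. The input is
$$X=\alpha\tilde Z+\xi,$$
where the $\xi(t)$ are independent standard complex Gaussians.

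Suppose the algorithm reads a set $\mathcal Q$ of exactly $q$ points. At least one sample is necessary, so we may assume $1\le q\le\epsilon n/\Gamma^4$. Constants $C$ below do not depend on $\Gamma$.

**A correct output reveals $z$.** Put $\rho=\|(\chi-\alpha\tilde Z)1_{\mathcal Q^c}\|$. Given $z$, each new query meets fresh noise, so $\mathbb E\|\xi1_{\mathcal Q}\|^2=q/n\le\epsilon$. Given $z$ and the transcript, the unread noise is still independent Gaussian. Also $1/n\le\epsilon$. By Markov's and Chebyshev's inequalities, with probability $0.95$,
$$\|\xi\|\le C,\qquad\|\xi1_{\mathcal Q}\|^2\le C\epsilon,\qquad\alpha\|Z-\tilde Z\|\le C\sqrt\epsilon,$$
$$|\langle\xi,\alpha(Z-\tilde Z)\rangle|\le C\epsilon,\qquad|\langle\xi,(\chi-\alpha\tilde Z)1_{\mathcal Q^c}\rangle|\le C\rho\sqrt\epsilon .$$
If the algorithm also succeeds, then
$$\|\xi\|^2-C\epsilon+\rho^2-C\rho\sqrt\epsilon\le\|X-\chi\|^2\le\|X-\alpha Z\|^2+\epsilon\|X\|^2\le\|\xi\|^2+C\epsilon .$$
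Thus $\rho\le C\sqrt\epsilon$, and
$$\|\chi1_{\mathcal Q^c}/\alpha-Z\|\le\rho/\alpha+\Gamma\sqrt{q/n}+\|Z-\tilde Z\|\le C/\Gamma\le0.1$$
for large $\Gamma$. So with probability at least $0.6$, the transcript, including the algorithm's coins, determines a ball of radius $0.1$ that contains $z$.

**This requires $\Omega(D)$ information.** Two possible values $z,z'$ in one such ball satisfy $\langle z,z'\rangle\ge0.98$. For fixed $z'$, the probability of this is at most each of the following:

* $1/2$, by symmetry;
* $e^{-0.48kw}$, by Hoeffding's inequality;
* $2^k\lfloor N/k\rfloor^{-0.98k}$, because at least $0.98k$ of the chosen blocks must coincide.

Hence every fixed ball has probability at most $\beta=\min\{1/2,e^{-\Omega(D)}\}$. By data processing for relative entropy, the mutual information between $z$ and the transcript is at least
$$0.6\ln\frac{0.6}\beta+0.4\ln\frac{0.4}{1-\beta}=\Omega(D).$$

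On the other hand, given the past, each sample is the output of a Gaussian channel whose input has modulus at most $\alpha\Gamma$. It carries at most $\ln(1+\alpha^2\Gamma^2)\le\Gamma^4\epsilon$ nats. By the chain rule, $q=\Omega(D/\epsilon)$. ∎
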